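\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\M{\overline{M}}
\def\FM{\overline{\mathcal M}}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cO{\mathcal O}
\def\Bs{\mathbf B}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\dra{\dashrightarrow}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}

\title[Factorization of log canonical models]{Factorization of the log canonical models of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the log canonical models $\M_{g,n}(\alpha)$ inherit the recursive structure of the Deligne--Mumford boundary throughout the Hassett--Keel program, down to the canonical model at $\alpha=0$. Gluing along a separating node induces a finite morphism from a product of two models to a third, and a glued curve is a stable base point exactly when one of its two halves is. The only gluings left out involve an unmarked tail of genus between $10$ and $17$, with $\alpha<1/7$. The proof rests on a second theorem: in codimension two, every model in the program agrees with the moduli space of pseudostable curves, apart from centers of contracted uniruled divisors when $\alpha\le 1/7$.
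\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hassett and Keel proposed to approach the canonical model of $\M_g$ through a sequence of log canonical models. To define these with marked points, fix $\alpha\in\Q\cap[0,1]$ and put
\[
D_{g,n}(\alpha)=K_{\FM_{g,n}}+\alpha\delta+(1-\alpha)\psi
=13\lambda+(2-\alpha)(\psi-\delta),
\]
where $\delta$ is the total boundary and $\psi=\psi_1+\dots+\psi_n$. Set
\[
\M_{g,n}(\alpha)=\Proj\bigoplus_k H^0(\FM_{g,n},kD_{g,n}(\alpha)),
\]
with $k$ sufficiently divisible. This is empty if there are no sections in positive degree. Let $\Bs_{g,n}(\alpha)\subset\M_{g,n}$ be the stable base locus. When $\M_g$ is of general type, $\M_g(0)$ is its canonical model.

These rings are finitely generated \cite{BCHM}, but the geometry of the models has been worked out one step at a time. Hassett and Hyeon \cite{HH1} showed that the first change occurs at $\alpha=9/11$ and produces Schubert's space of pseudostable curves \cite{Sch}. They constructed the flip at $7/10$ in \cite{HH2}. Alper, Fedorchuk, Smyth and van der Wyck reached $2/3-\epsilon$ and included marked points \cite{AFSW,AFS17}. In arbitrary genus the published descriptions end there; see \cite{TV} for a recent account.

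Here we ask whether the models retain the basic inductive property of $\M_{g,n}$, that its boundary is assembled from smaller spaces of the same kind. Consider a gluing morphism
\[
\xi:\FM_{g_1,n_1+1}\times\FM_{g_2,n_2+1}\to\FM_{g,n},
\qquad g=g_1+g_2,\quad n=n_1+n_2 .
\]
The class $D_{g,n}(\alpha)$ pulls back to the sum of the corresponding classes on the factors, so sections can be restricted. The difficulty is to extend them. For $\alpha<1$ the image of $\xi$ is not a log canonical center, and for small $\alpha$ it meets a base locus that has not been determined.

Call the pair $(\xi,\alpha)$ \emph{exceptional} if $\alpha<1/7$ and one of the two sides has $n_k=0$ and $10\le g_k\le 17$.

\begin{thm}\label{T:main}
Let $\alpha\in\Q\cap[0,1]$ and assume that $(\xi,\alpha)$ is not exceptional.
\begin{enumerate}
\item A curve $\xi(C_1,C_2)$ lies in $\Bs_{g,n}(\alpha)$ if and only if $C_1\in\Bs_{g_1,n_1+1}(\alpha)$ or $C_2\in\Bs_{g_2,n_2+1}(\alpha)$.
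\item Restriction of sections defines a finite morphism
\[
\xi_\alpha:\M_{g_1,n_1+1}(\alpha)\times\M_{g_2,n_2+1}(\alpha)\to\M_{g,n}(\alpha).
\]
\item Suppose that $n_1,n_2>0$, that $\alpha>0$, and that $D_{g,n}(\alpha)$ is big. Then for large divisible $k$ every section of $k\,\xi^*D_{g,n}(\alpha)$ extends to $\FM_{g,n}$, and $\xi_\alpha$ is a closed embedding.
\end{enumerate}
\end{thm}

There is no restriction on $g$ or $n$. The node does have to be separating: for $\alpha<9/11$, statement (1) already fails for $\FM_{0,3}\to\FM_{1,1}$. For the unpointed spaces, and in particular the canonical model, we obtain the following.

\begin{coro}\label{C:can}
Let $\alpha\in\Q\cap[0,1]$.
\begin{enumerate}
\item For $19\le i\le g-19$, the transform of $\Delta_i$ in $\M_g(\alpha)$ is the image of a finite morphism from $\M_{i,1}(\alpha)\times\M_{g-i,1}(\alpha)$.
\item Let $m\ge2$, $2h-2+m>0$ and $g\ge h+19m$. Attach fixed general curves of genus at least $19$ to obtain a map $\M_{h,m}\to\M_g$. The preimage of $\Bs_g(\alpha)$ is $\Bs_{h,m}(\alpha)$, and there is an induced finite morphism $\M_{h,m}(\alpha)\to\M_g(\alpha)$.
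\item For $m\ge6$ and $g>19m$, Smyth's space of $m$-pointed $5$-stable curves of genus one maps finitely to the canonical model of $\M_g$. For $g\ge96$, the locus $\Bs_g(\alpha)$ jumps at each of $\alpha=5/9$, $3/8$ and $1/7$.
\end{enumerate}
\end{coro}

Thus the Hassett--Keel program for $\M_g$ in large genus restricts to the programs for the pointed spaces. For $h=1$ this is the relationship that Smyth anticipated in the introduction to \cite{Sm}.

We prove Theorem~\ref{T:main} without identifying any of the later flips. A step of the program can obstruct extension from a divisor only by creating a new locus of codimension two inside it. The first step creates the cuspidal locus, and we show that almost nothing else of codimension two ever appears. In the next statement, a $\beta$-model is a $\Q$-factorial weak log canonical model for $D_{g,n}(\beta)$ (Definition~\ref{D:model}). Every variety met in running the program from the pseudostable space $\M^{ps}_{g,n}$ is a $\beta$-model for some $\beta>0$, including the minimal model reached at $\alpha=0$.

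\begin{thm}\label{T:codim2}
Assume $g\ge1$ and $(g,n)\neq(1,1)$, $(1,2)$, $(2,0)$, $(2,1)$, $(3,0)$. Let $Y$ be a $\beta$-model, $0<\beta\le 9/11$, and let $T\subset Y$ be an irreducible subvariety of codimension two. Then either $Y\dra\M^{ps}_{g,n}$ is a local isomorphism at the generic point of $T$, or $\beta\le1/7$ and $T$ is the image of a uniruled divisor of $\M^{ps}_{g,n}$.
\end{thm}

Our results have two limitations. They do not give a modular interpretation of $\M_{g,n}(\alpha)$. They also leave the exceptional pairs open, although we know of no counterexample among them. The numbers $17$ and $19$ come from the fact that $\M_g$ is of general type for $g\ge19$ \cite{HM,EH,FJP,NA}. Without the recent preprint \cite{NA}, the same proofs work with $17,18,19$ replaced by $20,21,22$, and $96$ by $111$.

We close with related work. The values in Corollary~\ref{C:can}(3) are among those predicted in \cite{Sm,AFS16}. The extension theorems of Hacon--McKernan \cite{HMc} and Ein--Popa \cite{EP} concern a divisor that appears in the boundary with coefficient one. The idea of detecting new loci of codimension two by valuations of log discrepancy less than two is Shokurov's \cite{Sho}. Such valuations exist on a smooth stack because of automorphisms. We estimate them by the method of Harris and Mumford \cite{HM}, and eliminate them using pencils of curves, in the manner of Harris--Morrison \cite{HMo} and Farkas--Popa \cite{FP}.

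We work over $\mathbb C$.

\section{Review of pseudostable curves and the minimal model program}\label{S:review}

In this section and the next, $(g,n)$ is as in Theorem~\ref{T:codim2}. Write $X=\M_{g,n}$ and $D(\alpha)=D_{g,n}(\alpha)$. Let $\Delta_i$, for $i\ge1$, be the divisor of curves with an \emph{unmarked} tail of genus $i$, and let $\delta_i$ be its class on the stack. A subscript such as $D_Y$ denotes push-forward to another model.

A pointed curve is \emph{pseudostable} if its singularities are nodes and cusps, its log canonical bundle is ample, and it has no unmarked elliptic tail. Let $\cP$ be the stack of these curves and $P=\M^{ps}_{g,n}$ its coarse space. The first two facts below are in \cite{Sch,HH1} for $n=0$ and in \cite{AFS17,CTV} in general.
\begin{enumerate}
\item[(P1)] $\cP$ is a smooth proper Deligne--Mumford stack. Replacing elliptic tails by cusps gives a morphism $\cT:\FM_{g,n}\to\cP$. It identifies the complement of $\Delta_1$ with the complement of the cuspidal locus. That locus is irreducible of codimension two, and its general member has no nodes.
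\item[(P2)] The class $A=D_P(9/11)$ is ample, the nef classes $\psi_k$ are pulled back from $\cP$, and
\[
D(\alpha)=\cT^*D_P(\alpha)+(9-11\alpha)\delta_1 .
\]
\item[(P3)] Curves with nontrivial automorphisms have codimension at least two in $\cP$; see \cite[XII.2]{ACG}. In particular $D_P(0)=K_P+\psi$.
\end{enumerate}
The five excluded pairs $(g,n)$ are removed to ensure these facts. Note that
\begin{equation}\label{E:scale}
D_P(\alpha)=\Bigl(1-\frac{11\alpha}{9}\Bigr)(K_P+\psi)+\frac{11\alpha}{9}A .
\end{equation}

\begin{defn}\label{D:model}
Let $0<\beta\le9/11$ be rational. A \emph{$\beta$-model} is a birational contraction $P\dra Y$ to a projective $\Q$-factorial klt variety such that $D_Y(\beta)$ is semiample and $p^*D_P(\beta)\ge q^*D_Y(\beta)$ on a common resolution $(p,q):W\to P\times Y$.
\end{defn}

The section rings of $D(\beta)$, $D_P(\beta)$ and $D_Y(\beta)$ then coincide.

\begin{prop}\label{P:mmp}
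Let $0\le\alpha\le9/11$. If $\alpha=0$ and $n=0$, assume that $K_P$ is big. There is a $D_P(\alpha)$-minimal model program
\[
P=Y_0\dra Y_1\dra\cdots\dra Y_r
\]
in which each $Y_k$ with $k\ge1$ is a $\beta_k$-model for some $\beta_k>\alpha$. On $Y_r$, either $D_{Y_r}(\alpha)$ is semiample or there is a $D_{Y_r}(\alpha)$-negative Mori fibration.
\end{prop}

\begin{proof}
For $\alpha=9/11$ take $r=0$. Otherwise $D_P(\alpha)$ is a positive multiple of a klt class $K_P+\Theta$ with $\Theta$ big. For $\alpha>0$ this follows from \eqref{E:scale}, and $\Theta$ is even ample. For $\alpha=0$, use that $\psi$ is nef and big if $n>0$, and that $K_P$ is big if $n=0$.

The program with scaling of $A$ terminates \cite[Corollary 1.4.2]{BCHM}. Let $\beta_k$ be the nef threshold at which the $k$th step is taken. The $\beta_k$ are nonincreasing, so the first $k$ steps are $D(\beta_k)$-nonpositive. Semiampleness follows from the basepoint-freeness theorem.
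\end{proof}

\section{Analyzing the models in codimension two}\label{S:codim2}

This section proves Theorem~\ref{T:codim2}. Fix a $\beta$-model $Y$ and a subvariety $T$ for which the first alternative fails. The map $Y\dra P$ contracts no divisor and $P$ is $\Q$-factorial, so the map is an open immersion wherever it is defined. It is therefore undefined along $T$.

\subsection{A transversal surface}\label{SS:surface}

Klt varieties have quotient singularities in codimension two \cite[Proposition 9.3]{GKKP}. Near a general point of $T$ we may thus write $Y$ as the quotient of a ball $U$ by a finite group, acting freely outside a submanifold $T'$ lying over $T$. After shrinking $U$, (P3) gives a local isomorphism $U\setminus T'\to\cP$.

Let $U'$ be the blow-up of $U$ along $T'$, let $F$ be its exceptional divisor, and let $v$ be the order of vanishing along $F$. For a $\Q$-divisor $L$ on $X$, let $L_U$ be the closure of its pull-back to $U\setminus T'$, and put
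\[
d(L)=\mult_{T'}(L_U)-v(L).
\]
This is linear and depends only on the class of $L$. We evaluate classes on $P$ by pulling them back to $X$.

Let $\Sigma$ be a general fiber of a retraction $U\to T'$. It is a surface meeting $T'$ in one point $o$. Resolve $\Sigma\dra X$ by blow-ups over $o$, and let $Z$ be the total transform of the first exceptional curve $F\cap\Sigma$. The support of $Z$ is the whole exceptional tree. The cycle $Z$ has degree $-1$ on the first exceptional curve and degree $0$ on the others, so
\[
d(L)=L\cdot Z .
\]
Hence $d$ is nonnegative on nef classes. Since $Y\dra P$ is undefined along $T$, the tree does not map to a point of $P$, so $d(A)>0$.

Let $a-1$ be the order along $F$ of the pull-back to $U'$ of a local generator of $K_{\cP}$. Thus $a\in\Q$ is the log discrepancy of $v$ over $P$. Since $F$ has log discrepancy $2$ over $U$, we have $d(K_P)=a-2$. Definition~\ref{D:model} gives $d(D_P(\beta))\le0$, and then \eqref{E:scale} gives $d(K_P+\psi)<0$. That is,
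\begin{equation}\label{E:budget}
\Phi:=a+d(\psi)<2 .
\end{equation}

\subsection{The limiting curve and its automorphism}

Let $t$ be an equation for $F$ near a general point. By (P1), the family of curves extends across $F$ after adjoining a root $t^{1/N}$. Take $N$ minimal. The fiber $C$ over a general point of $F$ then carries an automorphism $\sigma$ of order $N$. Our aim is to show that $N=1$.

An eigenvector of $\sigma$ has \emph{weight} $w\in[0,1)$ if it transforms like $t^w$. The \emph{age} of a representation is the sum of its weights. For $s\mid N$, weights of $\sigma^s$ are defined using $t^{1/s}$ in place of $t$. Inducing a representation $V$ from $\langle\sigma^s\rangle$ to $\langle\sigma\rangle$ raises its age by $\frac{s-1}{2}\dim V$. We write $\langle x\rangle$ for the representative of $x$ modulo $\Z$ in $(0,1]$.

By a \emph{component} $B$ we mean a connected component of the normalization of $C$. Its \emph{special points} are those lying over markings, nodes and cusps. A rational component has at least three special points and an elliptic component at least two. Indeed, the other possibilities give an elliptic tail or an excluded pair $(g,n)$. Let $Q_B$ be the space of quadratic differentials on $B$ with at most simple poles at the special points.

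Each node $x$ has a smoothing parameter $q_x$, and we define its \emph{length} as $\ell_x=v(q_x)\in\frac1N\Z_{>0}$. The parameter $q_x$ transforms like the product of coordinates on the two branches. In particular, it is fixed by an involution that exchanges the branches or acts nontrivially on both.

\begin{lemma}\label{L:contrib}
$\Phi$ is at least the sum of the following contributions.
\begin{enumerate}
\item[(a)] For each orbit of $s$ components $B$: the age of $\sigma^s$ on $Q_B$, plus $\frac{s-1}2\dim Q_B$.
\item[(b)] For each orbit of $s$ nodes $x$: the number $s\ell_x+\frac{s-1}2$. Here $s\ell_x$ is congruent modulo $\Z$ to the weight of $\sigma^s$ on $q_x$.
\item[(c)] For each orbit of $s$ cusps: the number $\langle4\theta\rangle+\langle6\theta\rangle$, where $\theta$ is the weight of $\sigma^s$ on the cotangent line of the normalization.
\item[(d)] For each marking: the weight of $\sigma$ on its cotangent line.
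\end{enumerate}
\end{lemma}

\begin{proof}
On the deformation space of $C$, consider the bundle of $1$-forms with logarithmic poles along $\prod q_x=0$. Its fiber at $C$ is built from the spaces $Q_B$, the permutation representation spanned by the $d\log q_x$, and the differentials of the two deformation parameters of each cusp. Those parameters have weights $4\theta$ and $6\theta$.

Choose a basis of eigensections. One of weight $w$ pulls back to a logarithmic form of order at least $w$ along $F$. For the differential of a cusp parameter the order is at least $\langle w\rangle$, because the parameter itself vanishes on $F$. The wedge product of the basis, multiplied by $\prod q_x$, generates $K_{\cP}$, and its order as a logarithmic form is $a$. This accounts for (a), (b) and (c). Finally, $d(\psi_k)$ is nonnegative and congruent to the weight in (d).
\end{proof}

\subsection{Components of large period}

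The \emph{period} of a component is the least $M\ge1$ such that $\sigma^M$ is the identity on it. Call a component \emph{principal} if its period is at least $3$ and does not properly divide the period of another component. Then $N$ divides the least common multiple of $2$ and the periods of the principal components.

\begin{lemma}\label{L:principal}
A principal component $B$ is preserved by $\sigma$ and has positive genus. Each of its special points has nontrivial stabilizer in $\langle\sigma|_B\rangle$.
\end{lemma}

\begin{proof}
Let $M$ be the period of $B$ and $s$ the length of its orbit. Suppose that some special point has an orbit of length $M$. It is not a marking, and a cusp would contribute $2$. So it lies over a node. If the orbit of this node has length $M$, then the component through the other branch has period divisible by $M$, hence equal to $M$. In that case (b) gives at least $1+(M-1)/2\ge2$.

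So $\sigma^{M/2}$ exchanges the two branches, and (b) gives at least $1+(M-2)/4$. Hence $M=4$, and all other contributions total less than $1/2$. We rule this out in two cases.
\begin{itemize}
\item Suppose $s=1$. The differentials with poles on the free orbit include one of weight $1/2$. In genus zero it is $dz^2/(z^4-1)$. In higher genus the polar parts give the regular representation, less the character of the holomorphic $1$-form if the genus is one. So (a) gives at least $1/2$.
\item Suppose $s\ge2$. Then (a) forces $Q_B=0$, so $B$ has three special points, and one of them is outside the given orbit. It lies over a cusp with $\theta\in\frac12\Z$, a node moved by $\sigma$, or a fixed node of length in $\frac12\Z$. Each contributes at least $1/2$.
\end{itemize}

Thus no special point has an orbit of length $M$. A nontrivial rotation of $\mathbb P^1$ has only two points with nontrivial stabilizer, so $B$ has positive genus.

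Now suppose $s\ge2$. Then (a) gives $\dim Q_B\le3$, so $B$ is elliptic. By Lemma~\ref{L:pointed}, $\sigma^s$ has age at least $1/2$ on $Q_B$. Hence $s=2$, there are exactly two special points, and (a) gives at least $3/2$. A cusp on $B$ would have $\theta$ of denominator $2$, $3$, $4$ or $6$, and would contribute at least $4/3$. A node moved by $\sigma$ would contribute more than $1/2$. So $C$ consists of two unmarked elliptic curves meeting twice, and $(g,n)=(3,0)$. This case is excluded.
\end{proof}

The lemmas of the appendix now apply to principal components. Each contributes at least $3/4$ in (a). If its genus $h$ is at least two, it contributes at least $1$, we have $h\le5$, and its period is at most $8$ or equal to $10$.

\begin{lemma}\label{L:nocusp}
The curve $C$ has no cusps.
\end{lemma}

\begin{proof}
Consider a cusp, and let $r'$ be the denominator of its weight $\theta$. If $r'\le2$, then (c) gives $2$. Otherwise $r'$ divides the period of a principal component $B$. If $r'\in\{3,4,6\}$, then (c) gives at least $4/3$, and $4/3+3/4>2$.

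In the remaining cases $r'\in\{5,7,8,10\}$. Then $B$ has genus at least two, so its holomorphic quadratic differentials contribute at least $1$. The component carrying the cusp has genus at least two, or is rational with at least $r'$ other special points. Either way, the polar parts at the cusp add a further $\theta$ to (a). For these four denominators one checks that $\theta+\langle4\theta\rangle+\langle6\theta\rangle\ge1$. This contradicts \eqref{E:budget}.
\end{proof}

So $C$ is a stable curve without elliptic tails. Consequently $d(\delta_1)=0$, and $d(D(0))=\Phi-2$.

\subsection{Vanishing along boundary strata}

\begin{lemma}\label{L:lambda}
The number $d(\lambda)\in\frac1N\Z$ is positive, and it is at least the age of $\sigma$ on $H^0(C,\omega_C)$.
\end{lemma}

\begin{proof}
The class $D(1)$ is ample on $X$ and $13\lambda=2D(1)-D(0)$, so $d(\lambda)>0$.

Let $\mathbb E$ be the Hodge bundle. Its restriction to $\Sigma\setminus\{o\}$ has a reflexive extension to $\Sigma$, which is free near $o$. Let $\phi$ be a section of the dual. Choose a smooth surface, proper and generically finite over $\Sigma$, that maps to $\FM_{g,n}$. On it, $\phi$ is a section of $\mathbb E^\vee$ whose polar divisor $W$ lies over $o$. If $W\ne0$, negative definiteness gives a component $W_0$ of $W$ with $W\cdot W_0<0$. Then $\phi$ is a nonzero map $\mathbb E|_{W_0}\to\cO(W)|_{W_0}$, contradicting the nefness of $\mathbb E$. So $\phi$ is regular.

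It follows that $v(\phi(e))\ge w$ for every eigensection $e$ of $\mathbb E$ of weight $w$. Apply this to a basis of such $\phi$ and a basis of such $e$. The determinant of the resulting matrix has order $d(\lambda)$, which gives the bound.
\end{proof}

For a component $B$, let $\ell_B$ be the minimum of $\ell_x/c_x$ over the nodes $x$ on $B$, where $c_x\in\{1,2\}$ is the number of branches of $x$ lying on $B$. Put $\ell_B=\infty$ if there are no such nodes.

\begin{lemma}\label{L:pencil}
Let $B$ be a component of genus $h$, $1\le h\le5$, with $m$ special points. Put $\gamma=11-2m$ if $h=1$, and $\gamma=14-2m$ otherwise. Then
\[
\Phi+\gamma\epsilon\le2\qquad\text{whenever}\qquad 0<\epsilon\le\min\{\ell_B,\ d(\lambda)/h\}.
\]
\end{lemma}

\begin{proof}
We may assume $\gamma>0$, so $m\le6$. The space $\M_{h,m}$ is swept out by Lefschetz pencils with $m$ of their base points marked. For $h=1,\dots,5$ we use, respectively, plane cubics, curves of type $(2,3)$ on a quadric, plane quartics, curves of type $(3,3)$ on a quadric, and quadric sections of a quartic del Pezzo surface. These pencils have $\lambda=h$, each $\psi_j=1$, and $\delta=12,20,27,34,40$. So $D(0)$ has degree at most $-\gamma$ on them.

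The class $D(\beta)$ is a positive multiple of $L=D(0)+c\lambda$ for some $c>0$. Since $D_Y(\beta)$ is semiample, some multiple $kL$ has a section $u$ that does not vanish at our general point of $T$. Thus
\[
v(u)=-k\,d(L)=k\bigl(2-\Phi-c\,d(\lambda)\bigr).
\]

Cutting $C$ at the nodes on $B$ gives a gluing map $\FM_{h,m}\times\mathcal Z\to\FM_{g,n}$. Expand $u$ along it in the parameters $q_x$. Among the monomials $\prod q_x^{n_x}$ that occur, choose one minimizing $w=\sum c_xn_x$. Then $v(u)\ge\epsilon w$.

The coefficient of this monomial is a nonzero section on $\FM_{h,m}\times\mathcal Z$ of
\[
kL+\sum n_x(\psi_x'+\psi_x''),
\]
where $\psi_x'$ and $\psi_x''$ are the cotangent classes of the branches at $x$. This class must have nonnegative degree on the pencils, so $w\ge k(\gamma-ch)$. Therefore
\[
2-\Phi\ge c\,d(\lambda)+\epsilon w/k\ge\epsilon(ch+w/k)\ge\epsilon\gamma .\qedhere
\]
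\end{proof}

\subsection{Eliminating the automorphism}

\begin{prop}\label{P:N1}
We have $N=1$.
\end{prop}

\begin{proof}
Assume $N>1$. There are at most two principal components, since each contributes at least $3/4$.

\smallskip
\emph{No principal component.} Here $N=2$, and all contributions lie in $\frac12\Z$. A pair of exchanged nodes would contribute at least $3/2$, leaving room for nothing else. Then $\sigma$ would act on the deformation space as a reflection, contrary to (P3). So $\sigma$ fixes every node.

If $\sigma$ moved a component $B$, each special point of $B$ would lie over a separate node of length at least $1$. There would then be only one special point, so $\dim Q_B\ge4$ and (a) would give at least $2$. So $\sigma$ preserves every component.

Choose a component $B$ on which $\sigma$ acts nontrivially, of genus $h$ with $m$ special points. A node with both branches on $B$ has integral length. Hence $\ell_B\ge1/2$, and (b) and (d) give at least $m/2$. If $B$ were rational, we would have $m=3$ with two of the points exchanged, hence glued to each other. This gives an elliptic tail or $(g,n)=(1,1)$. So $h\ge1$.

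If $h=1$, take $\epsilon=1/2$. Then $\Phi+\gamma\epsilon\ge(11-m)/2>2$, as $m\le3$. If $h\ge2$, Lemma~\ref{L:smooth} gives $h\le5$, and with $\epsilon=1/(2h)$ we get
\[
\Phi+\gamma\epsilon\ge\frac{h-2}2+\frac m2+\frac{7-m}h\ge\frac{h-2}2+\frac7h>2 .
\]
Both contradict Lemma~\ref{L:pencil}.

\smallskip
\emph{One principal component.} Let it be $B$, of genus $h$ and period $r$, with $m$ special points. Then $N$ divides $\operatorname{lcm}(2,r)$.

We first show that $\sigma$ fixes every node with both branches on $B$. If $h\ge2$, a moved node of this kind yields four moved special points. These add at least $1$ to (a), by Lemma~\ref{L:pointed}, which is too much. If $h=1$, the moved special points form at most one orbit of length two and one of length three, and these cannot be paired into moved nodes.

So a node with both branches on $B$ has length in $\frac1r\Z$. If $r$ is even, its length lies in $\frac2r\Z$, because $\sigma^{r/2}$ fixes its smoothing parameter.

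If $h=1$, then $r\in\{3,4,6\}$ and we may take $\epsilon=1/6$. Parts (b) and (d) give at least $m/6$. With Lemma~\ref{L:pointed} we obtain
\[
\Phi+\gamma\epsilon\ge\frac34+\frac{m-2}6+\frac m6+\frac{11-2m}6=\frac94 .
\]

If $h\ge2$, then $\ell_B\ge1/14$. Lemmas~\ref{L:lambda} and~\ref{L:smooth} give $d(\lambda)/h\ge3/40>1/14$. For $m\ge1$ take $\epsilon=1/14$, so that
\[
\Phi+\gamma\epsilon\ge1+\frac m{10}+\frac m{14}+\frac{14-2m}{14}>2 .
\]
For $m=0$ take $\epsilon=3/40$, so that $\Phi+\gamma\epsilon\ge1+42/40$. Each case contradicts Lemma~\ref{L:pencil}.

\smallskip
\emph{Two principal components.} One of them, say $B$, contributes less than $1$ in (a). It is therefore elliptic of period $4$ with two special points. These are not glued to each other, since $C$ is connected. Lemma~\ref{L:pencil} with $\epsilon=1/N$ gives $\Phi+7/N\le2$.

Let $r$ be the period of the other principal component $B'$, so $N=\operatorname{lcm}(4,r)$. The appendix gives the following lower bounds.
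\begin{center}
\begin{tabular}{|c|c|}
\hline
$B'$ & lower bound for $\Phi+7/N$\\ \hline
elliptic, $r=4$ & $3/2+7/4$\\ \hline
elliptic, $r=3,6$ & $7/4+7/12$\\ \hline
genus at least two, $r\le10$ & $7/4+1/r+7/(4r)$\\ \hline
\end{tabular}
\end{center}
Each exceeds $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:codim2}]
Since $N=1$, the numbers $a\ge1$ and $d(\psi)\ge0$ are integers. By \eqref{E:budget}, $a=1$ and $d(\psi)=0$. So $U'\dra\cP$ is a local isomorphism at a general point of $F$.

Thus $F$ maps to a prime divisor $E\ne\Delta_1$ of $X$, with $v(E)=1$, whose image in $Y$ is $T$. The rational curves $F\cap\Sigma$ map nontrivially to $E$ and sweep it out. We record that
\begin{equation}\label{E:num}
d(E)=-1,\qquad d(\psi)=0,\qquad 13\,d(\lambda)-2\,d(\delta)=-1 .
\end{equation}
As $d(\lambda)\ge1$, we have $d(\delta)\ge7$. Finally, $0\ge d(D(\beta))=-1+\beta\,d(\delta)$, so $\beta\le1/7$.
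\end{proof}

\section{Boundary divisors as products of log canonical models}\label{S:gluing}

Let $S\subset X$ be the image of $\xi$, and put $\widetilde S=\M_{g_1,n_1+1}\times\M_{g_2,n_2+1}$. We first determine when the second alternative of Theorem~\ref{T:codim2}, or a Mori fibration, can affect $S$.

We use a standard fact. Suppose that $\psi_k$ has degree zero on a family of stable curves over a complete irreducible curve. Then the component carrying $p_k$, normalized and with its special points, is constant.

To see this, pass to the family of these components. The cases of $\M_{0,3}$ and $\M_{1,1}$ are clear. Otherwise forget $p_k$, and view it as a section $p$ of the resulting semistable surface, whose other sections are $s_j$. We have $\omega(\sum s_j)\cdot p=0$, and adjunction gives $p^2=\sum s_j\cdot p\ge0$. By the Hodge index theorem, the nef class $\omega(\sum s_j)$ has square zero. Since $\kappa_1$ is ample, the family is isotrivial, and then $p$ is constant too.

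\begin{prop}\label{P:noT}
Let $(g,n)$ be as in Theorem~\ref{T:codim2}, and let $Y$ be a $\beta$-model on which $S$ is not contracted. Then $Y\dra X$ is a local isomorphism at every point of codimension one of $S_Y$, unless $\beta\le1/7$ and $S=\Delta_i$ with $i\le17$.
\end{prop}

\begin{proof}
By (P1), the cuspidal locus is not contained in $S_P$. So it suffices to consider a subvariety $T\subset S_Y$ as in \S\ref{S:codim2}. We already know that $\beta\le1/7$, and we have the uniruled divisor $E\neq S$ satisfying \eqref{E:num}. Since $T\subset S_Y$, we have $d(S)\ge1$, and some point of the tree $Z$ maps into $S$.

\smallskip
\emph{Suppose $n\ge1$.} Each $\psi_k$ is nef and $\psi\cdot Z=0$, so each $\psi_k$ has degree zero on every curve of the tree. The tree is connected, so the marked components and their special points are the same at all of its points.

The general curve in $E$ has at most one node, and it moves along $F\cap\Sigma$. It must therefore have an unmarked component. So $E=\Delta_j$ for some $j\ge2$, and $\M_{j,1}$ is uniruled. This forces $j\le18$.

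Every curve over the tree now consists of a smooth component carrying all the markings, joined at one node to an unmarked curve of genus $j$. One of these curves lies in $S$, so $S=\Delta_i$ with $i<j$.

\smallskip
\emph{Suppose $n=0$} and $S=\Delta_i$ with $18\le i\le g/2$. Then $g\ge36$. Take the Brill--Noether divisor if $g$ is odd and the Gieseker--Petri divisor if $g$ is even \cite[Theorems 1 and 2]{EH}. After rescaling, we get an effective $\Q$-divisor $H$ without boundary components, with
\[
H\sim_\Q s\lambda-\delta_0-\sum_{k\ge1}b_k\delta_k,\qquad s<\tfrac{13}2,\quad b_1>1,\quad 7<b_2\le b_3\le\cdots.
\]
We have $d(H)+v(H)=\mult_{T'}H_U\ge0$. Together with \eqref{E:num} and $d(\lambda)\ge0$, this gives
\[
\sum_{k\ge1}(b_k-1)\,d(\delta_k)\le v(H)-\tfrac12 .
\]
Here $d(\delta_k)\ge0$ unless $E=\Delta_k$.

If $E$ is none of the $\Delta_k$ with $k\ge1$, the left side exceeds $6$. Every component of $H$ has a positive integer as its $\lambda$-coefficient, so $v(H)=\mult_EH\le s$. The right side is then less than $6$, a contradiction.

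If $E=\Delta_j$ with $2\le j\le g/2$, then $v(H)=0$ and we get $b_i<b_j$. So $g-j\ge j\ge19$. Then $\Delta_j$ is not uniruled, again a contradiction.
\end{proof}

\begin{lemma}\label{L:mori}
Suppose that the program of Proposition~\ref{P:mmp} ends with a Mori fibration whose general fiber is a curve. Then $n\le1$, $g\le18$ and $\alpha<1/7$.
\end{lemma}

\begin{proof}
A general fiber $R\cong\mathbb P^1$ avoids any given subset of codimension two. So it is a complete curve in the automorphism-free part of $X\setminus\Delta_1$, with $K\cdot R=-2$. By \eqref{E:scale} we have $D(0)\cdot R<0$, that is, $\psi\cdot R\le1$. Each $\psi_k\cdot R$ is positive, so $n=\psi\cdot R\le1$. Hence $g\ge3$ and $\M_g$ is uniruled, which gives $g\le18$.

Now $2(\delta-\psi)\cdot R=13\lambda\cdot R+2-n$, and $\lambda\cdot R$ is a positive integer, necessarily even if $n=0$. So $(\delta-\psi)\cdot R\ge7(2-n)$. The inequality
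\[
0>D(\alpha)\cdot R=-(2-n)+\alpha\,(\delta-\psi)\cdot R
\]
then gives $\alpha<1/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $D=D(\alpha)$. We begin with the easy cases.

If $D$ is semiample, then (1) and (2) are immediate. If $D$ is ample, then (3) follows from Serre vanishing, because $\xi$ is a closed embedding when $n_1,n_2>0$. This covers $g=0$ and $\alpha>9/11$. If $\xi^*D$ is not pseudoeffective, then one factor has no sections and $S\subset\Bs_{g,n}(\alpha)$, so all three statements are trivial.

These remarks cover $S=\Delta_1$ for every $\alpha$, since $D(9/11)$ is semiample \cite{AFS17} and $D_{1,1}(\alpha)$ has negative degree for $\alpha<9/11$. For the five pairs $(g,n)$ excluded in Theorem~\ref{T:codim2} there is no other separating divisor.

They also cover $S=\Delta_i$ with $2\le i\le9$ and $\alpha<1/7$. Indeed, the general curve of such a genus lies on a K3 surface \cite{Mu}. So $\M_{i,1}$ is swept out by pencils with $\lambda=i+1$, $\delta=6i+18$ and $\psi=1$, and $D_{i,1}(\alpha)$ is negative on these.

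We may therefore assume that $(g,n)$ is as in \S\ref{S:review}, that $\alpha\le9/11$, that $S\ne\Delta_1$, and that $\xi^*D$ is pseudoeffective. Since $(\xi,\alpha)$ is not exceptional, we may also assume:
\begin{equation}\label{E:ok}
\text{if $\alpha<1/7$, then $S$ is not a divisor $\Delta_i$ with $i\le17$.}
\end{equation}
In particular, if $\alpha=0$ and $n=0$, then $g\ge36$ and $K_P$ is big. So we can run the program of Proposition~\ref{P:mmp}.

\smallskip
\emph{The divisor $S$ survives.} Suppose that $S$ has a birational transform $S_k\subset Y_k$, as it does for $k=0$. Then $Y_k\dra X$ is a local isomorphism at every point of codimension one of $S_k$. This follows from (P1) for $k=0$. For $k\ge1$ it follows from Proposition~\ref{P:noT} and \eqref{E:ok}, since $\beta_k>\alpha$.

Let $\widetilde S_k$ be the normalization of $S_k$ in the function field of $\widetilde S$. Then $\widetilde S\dra\widetilde S_k$ is a birational contraction, and it pushes $\xi^*D$ forward to the pull-back of $D_{Y_k}$. That pull-back is therefore pseudoeffective, and $S_k$ is not covered by $D_{Y_k}$-negative curves. So the next step does not contract $S_k$.

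If the last model $Y=Y_r$ carried a Mori fibration, the same argument would show that $S_r$ is generically finite over its image in the base. The general fiber would then be a curve. Lemma~\ref{L:mori} would give $\alpha<1/7$ and $S=\Delta_i$ with $i\le17$, contrary to \eqref{E:ok}. Hence $D_Y$ is semiample. It is the pull-back of an ample class under a morphism $f:Y\to\M_{g,n}(\alpha)$.

\smallskip
\emph{Proof of (1) and (2).} On a common resolution $(p,q):W\to X\times Y$, write
\[
p^*D=q^*D_Y+G .
\]
The divisor $G$ is effective and $q$-exceptional, and it is zero over the open set where $X$ and $Y$ agree. For divisible $k$, the base ideal of $|kD|$ pulls back to $\cO_W(-kG)$.

Choose a smooth birational model $V$ of $\widetilde S$ that maps to $\widetilde S$, to $\widetilde S_r$ and to $W$. Then $G|_V$ is effective. It is exceptional over $\widetilde S_r$, because $X$ and $Y$ agree at all points of codimension one of $S_r$. Consequently
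\begin{equation}\label{E:sections}
H^0(\widetilde S,k\,\xi^*D)=H^0(\widetilde S_r,kD_Y),
\end{equation}
and the base ideal of the complete system $|k\,\xi^*D|$ pulls back to $\cO_V(-kG|_V)$.

The complete system and the restricted system therefore have the same base locus on $\widetilde S$. By the K\"unneth formula, this is (1).

Take $\Proj$ of the graded rings in \eqref{E:sections}. On the left we get the product of the two smaller models. On the right we get the Stein factorization of $\widetilde S_r\to\M_{g,n}(\alpha)$. This proves (2).

\smallskip
\emph{Proof of (3).} Here $f$ is birational and $Y$ is an $\alpha$-model. We first arrange that $R^1f_*\cO_Y(-S_Y)=0$. For $\alpha=9/11$ the map $f$ is an isomorphism, so there is nothing to do.

For $\alpha<9/11$, the class $\Theta$ in the proof of Proposition~\ref{P:mmp} is ample on $P$. We may thus choose $\Theta\ge\epsilon S_P$ for some $\epsilon>0$. Run a $(K_Y+\Theta_Y-\epsilon S_Y)$-minimal model program over $\M_{g,n}(\alpha)$. Its steps are $D$-trivial and $S$-positive, so they do not contract $S$. Replace $Y$ by the outcome. This is again an $\alpha$-model, and now $-S_Y$ is $f$-nef. Relative Kawamata--Viehweg vanishing gives $R^1f_*\cO_Y(-S_Y)=0$.

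It follows that $H^0(Y,kD_Y)\to H^0(S_Y,kD_Y)$ is surjective for large divisible $k$. Proposition~\ref{P:noT} applies to the new $Y$, so \eqref{E:sections} remains valid. Since $S\cong\widetilde S$ is normal, that proposition also shows that $S_Y$ is regular in codimension one. As a $\Q$-Cartier Weil divisor on a klt variety, $S_Y$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. So $S_Y$ is normal, and \eqref{E:sections} identifies $H^0(S_Y,kD_Y)$ with $H^0(\widetilde S,k\,\xi^*D)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:can}]
The class $D_{i,1}(\alpha)$ is the sum of $(2-\alpha)\psi$ and the pull-back of $D_{i,0}(\alpha)$, so it is big for $i\ge19$. Statement (1) now follows from Theorem~\ref{T:main}.

For (2), cut off the $m$ tails one at a time. At each step every unmarked side has genus at least $19$, so no gluing is exceptional. Then fix a general point in each factor that parametrizes a tail.

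For (3), put $s=13/(2-\alpha)$. Smyth \cite{Sm} shows that $D_{1,m}(\alpha)$ is big exactly when $s>12-m$. He also shows that $\M_{1,m}(\alpha)$ is the space of $5$-stable curves when $6<s<7$ and $m\ge6$. Since $\alpha=0$ gives $s=13/2$, the first assertion follows from (2).

Now let $m\in\{3,4,5\}$. For $s<12-m$, the class $D_{1,m}(\alpha)$ is negative on pencils of cubics, so it has no sections. By (2), the general elliptic curve with $m$ general tails of genus at least $19$ lies outside $\Bs_g(\alpha)$ for $s>12-m$, and inside it for $s<12-m$. The three thresholds are $\alpha=5/9$, $3/8$ and $1/7$.
\end{proof}

\appendix
\section{Automorphisms of small age}

Let $\sigma$ be an automorphism of order $r\ge2$ of a smooth curve $B$ of genus $h$. Weights are taken with respect to any fixed primitive $r$th root of unity.

\begin{lemma}\label{L:smooth}
Assume $h\ge2$, and let $A_k$ be the age of $\sigma$ on $H^0(B,kK_B)$.
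\begin{enumerate}
\item If $r=2$, then $A_2\ge(h-2)/2$. If $r\ge3$, then $A_2\ge1$.
\item If $r\ge3$ and $A_2<2$, then $h\le5$, we have $r\le8$ or $r=10$, and $A_1\ge3/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_0$ be the genus of $B/\langle\sigma\rangle$. For $r=2$, the anti-invariant quadratic differentials have dimension $h-2+h_0$. The bound for $r\ge3$ is \cite[Proposition 3]{HM}. This gives (1).

For (2) we use Wiman's bound $r\le4h+2$. Let $R$ be a free orbit. Restriction to $R$ maps $H^0(2K_B)$ to the regular representation. If this map has rank $\rho$, there are $\rho$ distinct weights, so $A_2\ge\rho(\rho-1)/(2r)$. Riemann--Roch and Clifford's theorem, applied to $2K_B-R$, give
\[
\rho\ge\min\{r,\ \lceil r/2\rceil+h-2,\ 3h-3\}.
\]
If $h\ge4$ and $r\ge9$, each of the three values satisfies $\rho(\rho-1)\ge4r$, so $A_2\ge2$.

If $h\ge6$, any nine points impose independent conditions on $2K_B$. Using two free orbits for $r=3,4$ and one for $5\le r\le8$, we again get $A_2\ge2$.

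Next let $h=3$ and $9\le r\le14$, so $\rho=6$. The quotient orbifold has Euler characteristic $-4/r\ge-4/9$. So $h_0=0$, and there are at most four branch points. With four, the orders would be $(2,2,2,e)$, $(2,2,3,3)$ or $(2,2,3,4)$. In a cyclic cover of $\mathbb P^1$ each order divides the least common multiple of the others, and this would force $r\le6$.

So there are three branch points, and $r\ne11,13$ by Riemann--Hurwitz. There are no invariant quadratic differentials, so the six weights are distinct and nonzero. For $r=9,10$ this gives $A_2\ge21/r>2$.

For $r=12,14$ the involution $\sigma^{r/2}$ has fixed points. Its invariant quadratic differentials have dimension $5$ if its quotient is rational, and $4$ if its quotient is elliptic. For $r=12$ we get $12A_2\ge2+4+6+8+1+3=24$. For $r=14$ the quotient is rational, because it has an automorphism of order seven with fixed points. Then $14A_2\ge2+4+6+8+10=30$.

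In genus two the possible orders are $2,3,4,5,6,8,10$. This proves the bounds on $h$ and $r$.

It remains to bound $A_1$. If $h_0\ge1$, the Chevalley--Weil formula shows that every faithful character occurs in $H^0(K_B)$, so $A_1\ge1$. If $h_0=0$, all weights are nonzero. They are not all equal, since an automorphism acting trivially on the canonical image has order at most two. So $A_1\ge3/r$, which suffices for $r\le8$. For $r=10$ we have $h=2$, and the weights are two distinct elements of $\{1,3,7,9\}/10$. So $A_1\ge2/5$.
\end{proof}

\begin{lemma}\label{L:pointed}
Let $\sigma$ preserve a set of $m$ points of $B$, each with nontrivial stabilizer. Let $Q$ be the space of quadratic differentials with at most simple poles at these points.
\begin{enumerate}
\item If $h\ge2$, the age on $Q$ is $A_2$ plus one term for each orbit. For an orbit of length $s$ this term is at least $\max\{s/r,\,(s-1)/2\}$.
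\item If $h=1$ and $m\ge2$, then $r\in\{2,3,4,6\}$. The age on $Q$ is at least
\[
\tfrac12\ \ (r=2),\qquad \tfrac34+\tfrac{m-2}4\ \ (r=4),\qquad 1+\tfrac{m-2}6\ \ (r=3,6).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The polar parts along an orbit of length $s$ form the representation induced from the cotangent character of the stabilizer. That character is nontrivial, so the $s$ weights are nonzero, and their sum is at least $(s-1)/2$. For $h\ge2$ all polar parts occur, which gives (1).

For $h=1$, the automorphism is not a translation, so $dz$ has weight $\theta\equiv\pm1/r$. The polar parts satisfy one residue relation. So the weights on $Q$ are $2\theta$, together with $m-1$ nonzero weights of the form $\theta+j/s$. The cases $r=2$ and $r=4$ follow at once. For $r=3$, the weights $2\theta$ and $\theta$ have sum $1$.

For $r=6$ there is only one fixed point, so an orbit of length two or three occurs. It supplies the weight $\theta+\frac12$ or $\theta+\frac23$, taken modulo $\Z$. The sum of this weight and the weight $2\theta$ is at least $1$. For $r=3$ and $r=6$, the remaining $m-2$ weights are each at least $1/6$.
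\end{proof}

\end{document}
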